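\documentclass[10pt,a4paper,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheoremstyle{slthm}{3pt}{3pt}{\slshape}{}{\bfseries\upshape}{}{.5em}{}
\theoremstyle{slthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmintro}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Section}[1]{\renewcommand{\thesection}{\S\arabic{section}}%
\section{#1}\renewcommand{\thesection}{\arabic{section}}}

\newcommand{\kc}{{\mathcal C}}
\newcommand{\ki}{{\mathcal I}}
\newcommand{\kl}{{\mathcal L}}
\newcommand{\km}{{\mathcal M}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\kq}{{\mathcal Q}}
\newcommand{\kw}{{\mathcal W}}
\newcommand{\kz}{{\mathcal Z}}
\newcommand{\IA}{{\mathbb A}}
\newcommand{\IB}{{\mathbb B}}
\newcommand{\IC}{{\mathbb C}}
\newcommand{\IG}{{\mathbb G}}
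\newcommand{\IP}{{\mathbb P}}
\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\gothg}{{\mathfrak g}}
\newcommand{\gothm}{{\mathfrak m}}
\newcommand{\gothM}{{\mathfrak M}}
\newcommand{\Liegl}{\mathfrak{gl}}
\newcommand{\Liesl}{\mathfrak{sl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lra}{\longrightarrow}
\newcommand{\xra}{\xrightarrow}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Grass}{Grass}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short construction of the symplectic eightfold of twisted cubics}
\author{Claude}
\date{Autonomous unpublished manuscript}

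\begin{abstract}
We give a short proof of the theorem of Lehn, Lehn, Sorger and van Straten: for every
smooth cubic fourfold $Y$ without planes, the space of generalised twisted cubics on
$Y$ is a $\IP^2$-bundle over the blow-up, along a Lagrangian copy of $Y$, of a
projective irreducible holomorphic symplectic eightfold with Euler number $25650$.
The proof uses no classification of cubic surfaces, no derived categories and no
computer calculation.
\end{abstract}
\maketitle

\section*{Introduction}

Let $Y\subset\IP^5_\IC$ be a smooth cubic fourfold and let $\alpha$ generate
$H^{3,1}(Y)$. A flat family of curves $\kc\subset T\times Y$ over a projective manifold
$T$ determines a holomorphic two-form
$$\omega_\kc:=\pr_{1*}([\kc]\cup\pr_2^*\alpha)\in H^{2,0}(T).$$
Beauville and Donagi \cite{BD} proved that the lines on $Y$ form a connected manifold
$M_1(Y)$ of dimension four, and that the resulting form $\omega_1$ on it is symplectic.
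De Jong and Starr \cite{dJS} studied the analogous forms $\omega_d$ for rational curves
of degree $d$. For $d=3$ the natural parameter space is the Hilbert scheme $M_3(Y)$ of
generalised twisted cubics, whose definition is recalled in \ref{sec:Hilb}. Its
structure was determined by Ch.~Lehn, M.~Lehn, Sorger and van Straten \cite{LLSvS}. We
give a new proof of their two theorems.

\begin{thmintro}\label{thm:A} --- If the smooth cubic fourfold $Y$ contains no plane,
the scheme $M_3(Y)$ is a connected projective manifold of dimension $10$.
\end{thmintro}

\begin{thmintro}\label{thm:B} --- Under the same hypothesis there exist a projective
manifold $Z$ of dimension $8$, a holomorphic symplectic form $\omega$ on $Z$, and
morphisms $u:M_3(Y)\to Z$ and $j:Y\to Z$ such that
\begin{enumerate}
\item $u^*\omega=\omega_3$, the form defined by the universal curve;
\item $j$ identifies $Y$ with a closed Lagrangian submanifold;
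\item $u=\sigma\circ a$, where $\sigma:Z'\to Z$ is the blow-up of $j(Y)$ and
$a:M_3(Y)\to Z'$ is an \'etale locally trivial $\IP^2$-bundle;
\item $Z$ has topological Euler number $25650$.
\end{enumerate}
Furthermore $\pi_1(Z)=1$ and $H^0(Z,\Omega_Z^2)=\IC\omega$. Thus $Z$ is irreducible
holomorphic symplectic and admits a hyperk\"ahler metric.
\end{thmintro}

The proof in \cite{LLSvS} goes through the twisted cubics on each class of integral
cubic surfaces. It obtains $Z'$ from a blow-up of an invariant theoretic quotient,
checks smoothness by running through the eight types of arithmetically Cohen-Macaulay
curves, and finds the Euler number by computer. Addington and M.~Lehn \cite{AL}, and
then Ch.~Lehn \cite{Lehn}, showed that $Z$ is a deformation of the Hilbert scheme of
four points on a K3 surface, which makes the computer unnecessary. Shinder and
Soldatenkov \cite{SS} and Lahoz, M.~Lehn, Macr\`\i\ and Stellari \cite{LLMS} related
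$Z$ and $Z'$ to moduli spaces of sheaves. These four papers all build on the
construction in \cite{LLSvS}. Li, Pertusi and Zhao \cite{LPZ} realise $Z$ as a moduli
space of Bridgeland stable objects. Their approach requires the construction of
stability conditions on the Kuznetsov component \cite{BLMS}, the theory of stability
conditions in families \cite{BLMNPS}, and a wall-crossing analysis.

The present proof rests on four observations.
\begin{enumerate}
\item[(a)] At any arithmetically Cohen-Macaulay curve, smoothness of $M_3(Y)$ follows
by Serre duality on $\IP^3$ from the fact that a certain $3\times3$-matrix has only
scalar endomorphisms.
\item[(b)] Once smoothness is known, $Z'$ is simply the image of a map of constant rank.
\item[(c)] The canonical bundle of $Z$ is trivial by adjunction. So it suffices to test
the non-degeneracy of $\omega$ at a single point.
\item[(d)] Four general planes in $\IC^6$ determine a tensor decomposition
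$\IC^6=\IC^2\otimes\IC^3$. For a Pfaffian cubic this gives an explicit birational map
from the Hilbert scheme of four points on a K3 surface to $Z$.
\end{enumerate}
We take for granted the description of twisted cubics in projective space
\cite{PS,ES}, the results of \cite{BD}, and some general theorems that are stated where
they are used. No result on twisted cubics on cubic fourfolds is assumed.

Several ideas are borrowed. The two-step shape of the contraction, the use of
determinantal representations, and the proof of smoothness along the non-Cohen-Macaulay
locus by means of a smooth Cartier divisor come from \cite{LLSvS}; see also
\cite[\S2]{Lehn}. That the fibres of $a$ are detected by the ideal sheaves of the
curves in their cubic surfaces was deduced from \cite{LLSvS} in \cite{AL,LLMS}; we turn
this into the definition of $a$. The space of matrices used for (c) appears, in
essence, in \cite{SS}. Observation (a) uses the complex of Gulliksen and Neg\aa rd
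\cite{GN}, and is an elementary counterpart of the duality between $\Ext^2$ and $\Hom$
in the Kuznetsov component, cf.\ \cite{KuMa}. The comparison of $\omega_3$ with
$\omega_1$ is due to Voisin \cite[Prop.~4.8]{Voisin}. The existence of a birational map
as in (d) is the main theorem of \cite{AL}, where it is derived from a Fourier-Mukai
equivalence.\\

{\noindent\bf Structure of the paper.} In \ref{sec:Hilb} we recall the Hilbert scheme
of twisted cubics and compute the normal bundle of its boundary divisor. In
\ref{sec:Surface} we determine which curves on a cubic surface have isomorphic ideal
sheaves. The duality argument (a) is the subject of \ref{sec:Det}. The fourfold enters
in \ref{sec:Y}, where both theorems are proved.

\tableofcontents

\Section{The Hilbert scheme of twisted cubics and its boundary}\label{sec:Hilb}

We write $\IP(W)$ for the projective space on which $W$ is the space of linear forms,
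and $\IC[\eps]$ for the dual numbers. Let $\dim W=4$. The closure
$H_0\subset\Hilb^{3n+1}(\IP(W))$ of the set of smooth twisted cubics parameterises, by
definition, the {\sl generalised twisted cubics}. By the theorem of Piene and
Schlessinger \cite{PS}, $H_0$ is smooth of dimension $12$, and its points are of two
kinds.
\begin{enumerate}
\item The {\sl aCM curves} are those defined by the maximal minors of a
$3\times2$-matrix $A_0$ of linear forms, where the minors have no common factor. They
form an open subset of the full Hilbert scheme. Such a curve has the Hilbert-Burch
resolution
\begin{equation}\label{eq:HB}
0\lra\ko(-3)^2\xra{\;A_0\;}\ko(-2)^3\lra\ko\lra\ko_C\lra0,
\end{equation}
and it varies in a flat family when $A_0$ varies.
\item The {\sl non-CM curves} form a smooth divisor $J_0\subset H_0$. They are the
curves whose ideal in suitable coordinates is
\begin{equation}\label{eq:nonCM}
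(x_0^2,\,x_0x_1,\,x_0x_2,\,h),\qquad h=h_{11}x_1^2+2h_{12}x_1x_2+h_{22}x_2^2\neq0,
\end{equation}
with linear forms $h_{ij}$ in $x_1,x_2,x_3$. This is a cubic in the plane
$\Pi=\{x_0=0\}$, singular at $y=[0:0:0:1]$, with an embedded point at $y$. We put
$W_y=\langle x_0,x_1,x_2\rangle$.
\end{enumerate}

Let $\IG$ be the Grassmannian of $3$-spaces $\Lambda=\IP(W)\subset\IP^5$, with
universal quotient bundle $\kw$ of rank $4$. Pull-backs of tautological bundles are
suppressed in the notation. The generalised twisted cubics in $\IP^5$ form a fibre
bundle $H\to\IG$ with fibre $H_0$, so $H$ is a projective manifold of dimension $20$.
The divisor $J\subset H$ of non-CM curves is the $\IP^6$-bundle, with fibre coordinate
$[h]$, over the variety of flags $y\in\Pi\subset\Lambda$. The quadrics and the cubics on
$\Lambda$ that contain a curve form subbundles $\ki_2\subset S^2\kw$ and
$\ki_3\subset S^3\kw$ on $H$ of ranks $3$ and $10$, compatibly with base change
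(cf.\ \cite{ES}). For a cubic $Y=\{f=0\}\subset\IP^5$ the scheme
$$M_3(Y):=H\cap\Hilb^{3n+1}(Y)$$
is therefore the zero scheme of the section $s_f$ induced by $f$ in the bundle
$S^3\kw/\ki_3$ of rank $10$.

Consider the multiplication map $\mu:\ki_2\otimes\kw\to\ki_3$. It is surjective off
$J$. At the curve \eqref{eq:nonCM} its image is the nine-dimensional space
$x_0\cdot W_y\cdot W$. Hence $\kl:=\coker(\mu|_J)$ is a line bundle on $J$, with fibre
spanned by $h$. The kernel of $\mu$ at this curve is
$\langle x_0\rangle\otimes\bigwedge^2W_y$, spanned by the three Koszul syzygies
$$r_{ik}=x_0x_k\otimes x_i-x_0x_i\otimes x_k,\qquad 0\leq i<k\leq2.$$

\begin{lemma}\label{lem:normal} --- 1. If the three syzygies extend to first order
along a vector $v\in T_{[C]}H$ at a point $[C]\in J$, then $v$ is tangent to $J$.\\
2. One has $\ko_H(J)|_J\cong\kl\otimes\det(W_y)^{-1}$.
\end{lemma}

\begin{proof}
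Differentiating $\mu$ gives a bundle map $\nu:T_H|_J\to\Hom(\ker(\mu|_J),\kl)$: to
compute $\nu(v)(r)$, extend $r$ arbitrarily to first order along $v$, apply $\mu$,
divide by $\eps$ and reduce modulo $\im(\mu)$. Thus $\nu(v)=0$ if and only if all
syzygies extend. As $\mu$ has constant rank on $J$, the map $\nu$ vanishes on $T_J$.

We evaluate $\nu$ on one more vector. Up to sign, the minors of
$$\begin{pmatrix}x_0+th_{12}&th_{22}&x_1\\-th_{11}&x_0-th_{12}&x_2\end{pmatrix}$$
are $q_0=x_0^2+t^2(h_{11}h_{22}-h_{12}^2)$ and
$$q_1=x_0x_1-t(h_{12}x_1+h_{22}x_2),\qquad q_2=x_0x_2+t(h_{11}x_1+h_{12}x_2).$$
They satisfy $x_1q_2-x_2q_1=th$. The ideal $(q_0,q_1,q_2,h)$ defines $C$ for $t=0$, and
hence a curve for small $t$. For $t\neq0$ it is generated by the minors, so this curve
is aCM. The Hilbert polynomial is constant, and we obtain an arc in $H$ through $[C]$.
Let $v$ be its tangent vector. The identity above gives $\nu(v)(r_{12})=h$. For $k=1,2$
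the coefficient of $t$ in $x_0q_k-x_kq_0$ lies in $x_0W_yW$, so $\nu(v)(r_{0k})=0$.

It follows that the kernel of $\nu$ is exactly $T_J$. Its image consists of the maps
that factor through the quotient
$\langle x_0\rangle\otimes\bigwedge^2(W_y/x_0)=\det(W_y)$ of $\ker(\mu|_J)$. Both
assertions follow.
\end{proof}

\Section{Twisted cubics on an integral cubic surface}\label{sec:Surface}

In this section and the next, $S=\{g=0\}\subset\IP(W)$ is an integral cubic surface
with arbitrary singularities. For a generalised twisted cubic $C\subset S$ let
$F_C\subset\ko_S$ denote its ideal sheaf. This sheaf is torsion free of rank one on
$S$. It is therefore stable, and $\End(F_C)=\IC$.

\begin{proposition}\label{prop:fibres} --- Let $C\subset S$ be a generalised twisted
cubic.
\begin{enumerate}
\item The generalised twisted cubics $C'\subset S$ with $F_{C'}\cong F_C$ form a
subvariety $\IP^2\subset H_0$. If $C$ is aCM, so are all $C'$. Otherwise the $C'$ are
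all the non-CM curves on $S$ with the same embedded point as $C$.
\item Suppose that $v\in T_{[C]}H_0$ is given by a subscheme of $S\times\Spec\IC[\eps]$
whose ideal sheaf is a trivial deformation of $F_C$. Then $v$ is tangent to this
$\IP^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $F=F_C$, and let $\IP_F$ be the space of lines in $\Hom(F,\ko_S)$. Every non-zero
map $F\to\ko_S$ is injective, so taking cokernels defines a morphism
$\IP_F\to\Hilb^{3n+1}(S)$. Since $\End(F)=\IC$, it is injective on points and on
tangent vectors, and we regard $\IP_F$ as a subvariety. The set in (1) is
$\IP_F\cap H_0$, and every vector as in (2) is tangent to $\IP_F$.

Assume that $C$ is aCM. Then $h^1(\ko_C(-1))=2$ by \eqref{eq:HB}. As
$\omega_S=\ko_S(-1)$, Serre duality and the ideal sequence give
$$\dim\Hom(F,\ko_S)=h^2(F(-1))=h^1(\ko_C(-1))+h^2(\ko_S(-1))=3.$$
So $\IP_F\cong\IP^2$. It lies in $H_0$ because it meets the open set of aCM curves.

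Assume now that $C$ is the curve \eqref{eq:nonCM}. The cubic $g$ belongs to its ideal
and is not divisible by $x_0$. So $g$ is singular at $y$ and can replace $h$ as a
generator. This shows $F\cong\gothm_y(-1)$, where $\gothm_y\subset\ko_S$ is the ideal
sheaf of $y$. Since $S$ has depth two at $y$, we get $\Hom(F,\ko_S)=W$. In particular,
$F$ is not isomorphic to the ideal sheaf of an aCM curve. A form $l\in W$ corresponds
to the subscheme with ideal $(lW_y,g)$. If $l(y)\neq0$, this subscheme is disconnected
and does not belong to $H_0$. If $l(y)=0$, it is the non-CM curve on $S$ with plane
$\{l=0\}$ and embedded point $y$. This proves (1).

It remains to prove (2) for this curve. The vector $v$ is given by $x_0+\eps l$ for
some $l\in W$, and we must show $l(y)=0$. The quadrics containing the deformed curve
have the basis $(x_0+\eps l)x_i$, $i=0,1,2$. Their Koszul syzygies persist, so $v$ is
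tangent to $J_0$ by Lemma \ref{lem:normal}. Along $J_0$ the quadrics are singular at
the embedded point. Hence our three quadrics are singular at some $\IC[\eps]$-valued
point $[\eps\eta_0:\eps\eta_1:\eps\eta_2:1]$. Differentiating $(x_0+\eps l)x_i$ with
respect to $x_i$ for $i=0$ and $i=1$ gives $2\eta_0+l(y)=0$ and $\eta_0+l(y)=0$. Thus
$l(y)=0$.
\end{proof}

\Section{Deformations of linear determinantal representations}\label{sec:Det}

A {\sl determinantal representation} of $g$ is a $3\times3$-matrix $A$ with entries in
$W$ and $\det(A)=g$. The group $\Gamma=\SL_3\times\SL_3$ acts on these matrices by
$A\mapsto PAQ^{-1}$. Let $\gothg=\Liesl_3\oplus\Liesl_3$ be its Lie algebra.

\begin{lemma}\label{lem:det} --- The first two columns of a determinantal
representation $A$ of $g$ define an aCM curve $C(A)\subset S$, and all aCM curves on
$S$ are obtained in this way. One has $F_{C(A)}\cong F_{C(A')}$ if and only if $A$ and
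$A'$ lie in the same $\Gamma$-orbit. Finally, the map
\begin{equation}\label{eq:action}
\gothg\lra\Liegl_3\otimes W,\qquad(P,Q)\mapsto PA-AQ,
\end{equation}
is injective.
\end{lemma}

\begin{proof}
Expansion along the third column writes $g$ as a combination of the minors of the first
two. As $g$ is irreducible, these minors have no common factor, and they define an aCM
curve on $S$. Conversely, if $S$ contains the curve defined by $A_0$, then $g$ is a
combination of the minors of $A_0$, and the coefficients provide a third column. From
\eqref{eq:HB} we obtain the resolution
\begin{equation}\label{eq:res}
0\lra\ko(-3)^3\xra{\;A\;}\ko(-2)^3\lra F_{C(A)}\lra0.
\end{equation}
Maps between two such sheaves lift uniquely to the resolutions. So an isomorphism
amounts to an equation $A'=PAQ^{-1}$ with invertible constant matrices. Here
$\det(P)=\det(Q)$, and a common rescaling moves $(P,Q)$ into $\Gamma$. Likewise, a pair
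with $PA=AQ$ is an endomorphism of $F_{C(A)}$. So $P$ and $Q$ are scalar, and they
vanish if they are traceless.
\end{proof}

The derivative of the determinant at $A$ is $B\mapsto\tr(\adj(A)B)$, where $\adj(A)$ is
the adjugate matrix. The next proposition is the key to smoothness.

\begin{proposition}\label{prop:key} --- Let $A$ be a determinantal representation of
$g$, and let $q,q'\in S^2W$ be quadrics with no common zero on the locus
$\{\rk(A)\leq1\}\subset\IP(W)$. Then every element of $S^3W$ has the form
$$\tr(\adj(A)B)+lq+l'q'\qquad\text{with }B\in\Liegl_3\otimes W\text{ and }l,l'\in W.$$
\end{proposition}

\begin{proof}
1. The Gulliksen-Neg\aa rd complex $G_\bullet$ of $A$ is
$$\ko(-6)\xra{\;d_4\;}\Liegl_3\otimes\ko(-4)\xra{\;d_3\;}\gothg\otimes\ko(-3)
\xra{\;d_2\;}\Liegl_3\otimes\ko(-2)\xra{\;d_1\;}\ko.$$
Here $d_1(B)=\tr(\adj(A)B)$ and $d_2(P,Q)=PA-AQ$. The maps $d_3$ and $d_4$ are the
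transposes of $d_2$ and $d_1$ for the pairings $\tr(BB')$ on $\Liegl_3$ and
$\tr(PP')-\tr(QQ')$ on $\gothg$. Explicitly, $d_3(B)$ is the traceless part of
$(AB,BA)$. These formulae give $d_1d_2=0$ and $d_2d_3=0$, and $d_3d_4=0$ follows by
transposition.

Consider a point where $\rk(A)\geq2$. There $d_1\neq0$. Moreover $d_2$ has rank $8$,
since $\Gamma$ acts transitively on the eight-dimensional set of complex
$3\times3$-matrices of rank $\geq2$ with given determinant. The terms have ranks
$1,9,16,9,1$ and the maps have ranks $1,8,8,1$. So the fibre of $G_\bullet$ at this
point is exact, including at both ends.

2. Let $K_\bullet=[\ko(-4)\to\ko(-2)^2\to\ko]$ be the Koszul complex of $q,q'$. At
every point of $\IP(W)$ at least one of $G_\bullet$ and $K_\bullet$ has exact fibre.
Hence
$$E_\bullet:=G_\bullet\otimes K_\bullet\otimes\ko(3)$$
is an exact complex of sums of line bundles. We have $E_0=\ko(3)$ and
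$E_1=(\Liegl_3\oplus\IC^2)\otimes\ko(1)$, and the assertion is that
$H^0(E_1)\to H^0(E_0)$ is onto. Put $\kz_i=\ker(E_i\to E_{i-1})$. Line bundles on
$\IP^3$ have no $H^1$ or $H^2$, and $H^3$ is right exact. So the cokernel in question
embeds into
$$H^1(\kz_1)\hookrightarrow H^2(\kz_2)\hookrightarrow H^3(\kz_3)
=\coker\big(H^3(E_5)\to H^3(E_4)\big).$$
Now
$$E_5=\big(\Liegl_3\otimes\ko(-5)\big)\oplus\ko(-5)^2,\qquad
E_4=\big(\gothg\otimes\ko(-4)\big)\oplus\ko(-3)^{19},$$
and the map between the first summands is $d_3$. Only the first summand of $E_4$
contributes to $H^3$. The map induced by $d_3$ on $H^3$ is Serre dual to the injection
\eqref{eq:action} and is therefore surjective. Thus $H^3(\kz_3)=0$.
\end{proof}

\Section{Twisted cubics on the fourfold}\label{sec:Y}

From now on $Y=\{f=0\}$ is smooth and contains no plane, and $M=M_3(Y)$. For every
$\Lambda\in\IG$ the intersection $Y\cap\Lambda$ is an integral cubic surface, since
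otherwise it would contain a plane.

\subsection{Smoothness and connectedness}

Let $\IA\to\IG$ be the total space of $\Liegl_3\otimes\kw$. Its points are pairs
$(\Lambda,A)$ of a $3$-space and a $3\times3$-matrix of linear forms on it. Let
$R\subset\IA$ be the zero scheme of the section $f|_\Lambda-\det(A)$ of $S^3\kw$.

\begin{lemma}\label{lem:aCM} --- This section is transversal to the zero section. The
same holds for $s_f$ at every aCM curve in $M$.
\end{lemma}

\begin{proof}
Let $(\Lambda,A)\in R$. Choose coordinates with $\Lambda=\{x_4=x_5=0\}$, and let
$q_4,q_5$ be the restrictions of $\partial f/\partial x_4$ and
$\partial f/\partial x_5$ to $\Lambda$. Where $\rk(A)\leq1$, all derivatives of
$f|_\Lambda=\det(A)$ vanish. As $Y$ is smooth, $q_4$ and $q_5$ cannot both vanish
there. Move $\Lambda$ to $\{x_4=\eps l_4,\,x_5=\eps l_5\}$ and $A$ to $A-\eps B$. The
derivative of the section in this direction is
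\begin{equation}\label{eq:derivative}
\tr(\adj(A)B)+l_4q_4+l_5q_5,
\end{equation}
which by Proposition \ref{prop:key} can be any cubic form.

The same motion deforms the curve $C(A)$ in $H$, and $\det(A-\eps B)$ vanishes on the
deformed curve. So the derivative of $s_f$ in this direction is the class of
\eqref{eq:derivative} modulo $\ki_3$, which is again arbitrary. By Lemma \ref{lem:det}
this covers all aCM curves in $M$.
\end{proof}

\begin{lemma}\label{lem:JY} --- The scheme $J_Y:=M\cap J$ is the bundle over $Y$ of
flags $T_y\Pi\subset T_y\Lambda\subset T_yY$ of subspaces of dimensions $2$ and $3$.
The line bundle $\kl|_{J_Y}$ is trivial, and $s_f$ is transversal to the zero section
along $J_Y$.
\end{lemma}

\begin{proof}
On $J$, the bundle $\ki_3$ consists of the cubics on $\Lambda$ that are singular at $y$
and restrict to a multiple of $h$ on $\Pi$. So $J_Y$ is cut out, as a scheme, in two
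steps. The equations $f(y)=0$ and $d_yf|_\Lambda=0$ define the stated flag bundle
inside the variety of all flags $y\in\Pi\subset\Lambda$. Since $f|_\Pi$ is never zero,
the remaining condition $f|_\Pi\in\langle h\rangle$ defines a section of the
$\IP^6$-bundle over it. For the same reason $f|_\Lambda$ generates $\kl$ at each point
of $J_Y$.

Thus $J_Y$ is smooth of dimension $4+3+2=9$. As $J$ is a Cartier divisor, the Zariski
tangent spaces of $M$ along $J_Y$ have dimension at most $10$. This says that the
derivative of $s_f$ has the maximal rank $10$ there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By the two lemmas $M$ is smooth of dimension $10$. Let $\IB\subset S^3\IC^6$ be the
Zariski open set of equations of smooth cubics without planes, and let
$\km\subset\IB\times H$ be the family of all the schemes $M$. By transversality,
$\km\to\IB$ is smooth and projective. On the other hand, $\km$ is open in the vector
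bundle $\ker(S^3\IC^6\otimes\ko_H\to S^3\kw/\ki_3)$ over $H$, and hence irreducible. So
the Stein factorisation of $\km\to\IB$ is a connected \'etale cover of $\IB$. The
connected varieties $J_Y$ form a fibre bundle over $\IB$ and single out a section of
this cover. Hence the cover has degree one, and $M$ is connected.
\end{proof}

\subsection{The $\IP^2$-fibration}

Let $\pi:\IP(T_Y)\to Y$ be the bundle of hyperplanes $T_y\Lambda\subset T_yY$, and let
$\ko_\pi(1)$ be the line bundle with fibres $T_yY/T_y\Lambda$.

\begin{theorem}\label{thm:fibration} --- There is a $\IP^2$-bundle $a:M\to Z'$ over a
projective manifold such that $a([C])=a([C'])$ if and only if $C$ and $C'$ span the
same $3$-space and $F_C\cong F_{C'}$. The divisor $J_Y$ is the preimage of a divisor
$D\subset Z'$, and
$$D\cong\IP(T_Y),\qquad\ko_{Z'}(D)|_D\cong\ko_\pi(-1).$$
\end{theorem}

\begin{proof}
1. Semistable sheaves on $Y$ with given Hilbert polynomial have a projective moduli
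scheme $\gothM$. Non-isomorphic stable sheaves define different points of it, and the
tangent space at a stable sheaf $F$ is the space $\Ext^1(F,F)$ of its first order
deformations (Simpson \cite{Simpson}; see \cite[Thm.~4.3.4, Cor.~4.5.2]{HL}). The
curves $C$ and the surfaces $Y\cap\Lambda$ form flat families over $M$. Hence so do the
sheaves $F_C$, and we get a morphism
$$a:M\lra\IG\times\gothM\subset\IP^m,\qquad[C]\mapsto(\Lambda,[F_C]).$$
By Proposition \ref{prop:fibres} its fibres are projective planes, and its differential
has a two-dimensional kernel at every point.

By the constant rank theorem, every $p\in M$ has arbitrarily small neighbourhoods that
are mapped submersively onto eight-dimensional submanifolds of $\IP^m$. These define a
germ $\Sigma_p$ at $a(p)$. As $p$ moves in a fibre, $\Sigma_p$ is locally constant and
hence constant. Since $M$ is compact, finitely many of the neighbourhoods of points of
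the fibre cover the preimage of a small ball around $a(p)$. So $\Sigma_p$ is the germ
of the whole image. Thus the projective variety $Z':=a(M)$ is smooth, and $a:M\to Z'$
is a smooth projective morphism with fibres $\IP^2$. Such a morphism is \'etale locally
trivial.

2. By Proposition \ref{prop:fibres}, $J_Y$ is a union of fibres of $a$, and these are
also the fibres of the projection $J_Y\to\IP(T_Y)$ that forgets $\Pi$. So $D:=a(J_Y)$
is a smooth divisor isomorphic to $\IP(T_Y)$, and $a^*D=J_Y$. By Lemmas
\ref{lem:normal} and \ref{lem:JY} the normal bundle of $J_Y$ in $M$ is
$\det(W_y)^{-1}$. The Euler sequence gives $W_y^*=T_y\Lambda\otimes\ko_Y(-1)$, whence
$$\det(W_y)^{-1}\cong\det(T_Y)\otimes\ko_\pi(-1)\otimes\ko_Y(-3)\cong\ko_\pi(-1).$$
The claim follows because $a^*:\Pic(D)\to\Pic(J_Y)$ is injective.
\end{proof}

\subsection{The contraction of $D$}

Suppose that a smooth divisor in a complex manifold is a bundle of projective spaces
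over a manifold, and that its normal bundle restricts to $\ko(-1)$ on the fibres. By
the theorem of Nakano and Fujiki \cite{Nakano,FN}, it is then the exceptional divisor
of the blow-up of a complex manifold along the base of the bundle. Applied to $D$, this
gives a compact complex manifold $Z$, a closed embedding $j:Y\to Z$, and a map
$\sigma:Z'\to Z$ which is the blow-up of $j(Y)$. We put $u=\sigma\circ a$.

\begin{proposition}\label{prop:K} --- The canonical bundle of $Z$ is trivial.
\end{proposition}

\begin{proof}
Since $j(Y)$ has codimension $4$, it suffices to find a holomorphic volume form on
$Z^\circ:=Z\setminus j(Y)=Z'\setminus D$. Consider the morphism
$$b:R\lra Z^\circ,\qquad(\Lambda,A)\mapsto a([C(A)]).$$
By Lemma \ref{lem:det} it is surjective, its fibres are the $\Gamma$-orbits, and the
stabilisers are finite. On $M\setminus J_Y$ the bundle map $\mu$ is surjective. So
locally there one can choose the syzygy matrix $A_0$, and then a third column, to
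depend holomorphically on the curve. As $a$ has local sections, so does $b$, and by
$\Gamma$-translation there is one through each point of $R$. Hence $b$ is a submersion,
and $\gothg$ trivialises its relative tangent bundle.

The canonical bundle of $\IG$ is $\det(\kw)^{-6}$, so that of $\IA$ is
$\det(\kw)^{-6-9}$. By Lemma \ref{lem:aCM} the normal bundle of $R$ in $\IA$ is
$S^3\kw$, whose determinant is $\det(\kw)^{15}$. These identifications are
$\Gamma$-equivariant. By adjunction, $R$ carries a $\Gamma$-invariant volume form.
Contracting it with a basis of $\gothg$ gives a nowhere vanishing section of
$b^*K_{Z^\circ}$. This section is invariant because $\Gamma$ acts trivially on
$\det(\gothg)$, and so it descends to $Z^\circ$.
\end{proof}

\begin{proposition} --- $Z$ is projective.
\end{proposition}

\begin{proof}
Let $\Theta$ be an ample divisor on $Z'$, let $k\geq1$ be its degree on the lines in
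the fibres of $\pi$, and put $\Xi=\Theta+kD$. Since $\Pic(Y)=\IZ$, we have
$\Xi|_D=\pi^*\ko_Y(n)$ for some $n$. On a line $\ell\subset Y$ the bundle $T_Y$ splits
into four line bundles of total degree $3$. So it has a quotient line bundle of degree
$\leq0$, which lifts $\ell$ to a curve $\tilde\ell\subset D$ with
$D\cdot\tilde\ell\geq0$. Therefore $n=\Xi\cdot\tilde\ell>0$. Moreover, $\Xi$ is
positive on every irreducible curve not contained in $D$. Thus $\Xi$ is nef, and it has
degree zero exactly on the curves contracted by $\sigma$.

By Proposition \ref{prop:K} we have $K_{Z'}=3D$, so that
$$3\Xi-K_{Z'}=\tfrac3k\,\Theta+\big(3-\tfrac3k\big)\,\Xi$$
is ample. For a nef divisor with this property, the base point free theorem
\cite[Thm.~3.3]{KoMo} says that all large multiples are base point free. We obtain a
morphism with connected fibres from $Z'$ onto a normal projective variety, and its
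fibres are those of $\sigma$. As $Z$ is normal too, it is isomorphic to that variety.
\end{proof}

In particular, $j$, $\sigma$ and $u$ are algebraic. This proves part (3) of Theorem
\ref{thm:B}.

\subsection{The symplectic form}

Pull-back along a $\IP^2$-bundle or a smooth blow-up is bijective on holomorphic
two-forms. So there is a unique $\omega\in H^0(Z,\Omega_Z^2)$ with
$u^*\omega=\omega_3$.

\begin{proposition} --- The form $\omega$ is symplectic, and $j(Y)$ is Lagrangian.
\end{proposition}

\begin{proof}
The form is closed because $Z$ is projective. By Proposition \ref{prop:K}, $\omega^4$
vanishes either everywhere or nowhere. So it suffices to show $\omega_3^4\neq0$, and
for this we use Voisin's curves.

Let $T^\circ$ be the variety of triples $(\ell,\ell',p)$, where $\ell,\ell'\subset Y$
are disjoint lines and $p\in\ell$. Such pairs exist on any smooth cubic surface in $Y$,
so $T^\circ$ dominates $M_1(Y)\times M_1(Y)$. The plane $\Pi=\langle p,\ell'\rangle$
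cuts $Y$ in $\ell'$ and a conic $Q$ through $p$. Choose coordinates on
$\langle\ell,\ell'\rangle$ with $\ell=\{x_1=x_2=0\}$ and
$Q=\{x_0=l_1x_1+l_2x_2=0\}$. Then $\ell\cup Q$ is the aCM curve defined by the minors
of $\left(\begin{smallmatrix}x_1&x_2&0\\-l_2&l_1&x_0\end{smallmatrix}\right)$.

Let $T$ be a smooth projective compactification of $T^\circ$ on which $\ell\cup Q$,
$\ell$, $\ell'$ and $\Pi$ define morphisms $\tau$, $p_1$, $p_2$ and $p_3$ to $M$,
$M_1(Y)$, $M_1(Y)$ and the Grassmannian of planes. The identity of cycles
$$[\ell\cup Q]=[\ell]-[\ell']+[Y\cap\Pi]$$
holds for the corresponding families over $T^\circ$. It then holds over $T$, because
all four families are flat. The form $\omega_\kc$ is additive in the cycle $[\kc]$ and
compatible with base change, and a Grassmannian has no holomorphic two-forms. Hence
$$\tau^*\omega_3=p_1^*\omega_1-p_2^*\omega_1.$$
As $\omega_1$ is symplectic, the right hand side has rank $8$ at a general point. So
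$\omega_3^4\neq0$.

Finally, $j^*\omega=0$ because $H^{2,0}(Y)=0$.
\end{proof}

This proves parts (1) and (2) of Theorem \ref{thm:B}. The remaining assertions will be
checked on a single cubic.

\subsection{Pfaffian cubics}

Let $V=\IC^6$, and let $L\subset\bigwedge^2V^*$ be a general six-dimensional space of
skew forms. According to \cite{BD},
$$X=\{P\in\Grass(2,V)\mid\varphi|_P=0\text{ for all }\varphi\in L\}$$
is a smooth K3 surface, and the degenerate forms in $L$ make up a smooth cubic fourfold
$Y\subset\IP(L^*)$ that contains no plane. Its equation $f$ is the Pfaffian. All forms
in $Y$ have rank $4$, since the Pfaffian is singular at forms of rank $2$.

\begin{proposition}\label{prop:Pfaffian} --- For this cubic, $Z$ is birational to
$\Hilb^4(X)$.
\end{proposition}

\begin{proof}
1. Consider all tuples $(L,P_1,\ldots,P_4)$ such that the $P_i\in\Grass(2,V)$ have
linearly independent Pl\"ucker vectors and $L$ vanishes on each $P_i$. They form a
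Grassmann bundle over an open subset of $\Grass(2,V)^4$, hence an irreducible variety,
and this variety dominates the space of all $L$. So instead of choosing a general $L$
and then four general points of $X$, we may choose four general planes $P_i$ first, and
then a general $L$ that vanishes on them.

Any three of the $P_i$ span $V$. So the two-dimensional space
$U=\ker(\bigoplus P_i\to V)$ projects isomorphically onto each $P_i$. This gives
canonical identifications
$$V=U\otimes E,\qquad E=\IC^4/\langle e_1+e_2+e_3+e_4\rangle,\qquad P_i=U\otimes e_i.$$
Accordingly
$$\textstyle\bigwedge^2V^*=\big(\bigwedge^2U^*\otimes S^2E^*\big)\oplus
\big(S^2U^*\otimes\bigwedge^2E^*\big).$$
The first component of a form $\varphi$ is the equation of a conic, which passes
through $[e]$ if and only if $\varphi$ vanishes on $U\otimes e$. After a choice of
volume form on $E$, the second summand consists of the forms
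\begin{equation}\label{eq:phiA}
\varphi_A(v\otimes e,\,v'\otimes e')=\det\big(A(vv'),e,e'\big),
\qquad A\in\Hom(S^2U,E).
\end{equation}
The conics through the four points $[e_i]$ form a pencil with no further base point,
and $L$ is a general six-dimensional subspace of the sum of this pencil and
$\Hom(S^2U,E)$. In particular $L$ maps onto the pencil. Therefore
\begin{equation}\label{eq:four}
\{P_1,\ldots,P_4\}=\{P\in X\mid P=U\otimes e\text{ for some }e\in E\}.
\end{equation}

2. The intersection $L\cap\Hom(S^2U,E)$ is a general four-dimensional space of
$3\times3$-matrices. It defines a $3$-space $\Lambda\subset\IP(L^*)$ and a matrix of
linear forms
$$A:S^2U\otimes\ko_\Lambda(-1)\lra E\otimes\ko_\Lambda.$$
Matrices of rank $\leq1$ have codimension $4$. So by Bertini's theorem
$S=\{\det(A)=0\}$ is a smooth cubic surface, and $N=\coker(A)$ is a line bundle on it
with $H^0(N)=E$. At each point of $S$, formula \eqref{eq:phiA} shows that the
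four-dimensional space $U\otimes\im(A)$ is isotropic for $\varphi_A$. Hence $\varphi_A$
is degenerate, and $S=Y\cap\Lambda$. In suitable bases $\det(A)=f|_\Lambda$, so that
$(\Lambda,A)\in R$. By \eqref{eq:res} we have $N=F_C(2)$ for $C=C(A)$. The point
$b(\Lambda,A)\in Z$ records exactly $\Lambda$ and the isomorphism class of $N$, which
depend neither on the bases nor on the order of the $P_i$. We have defined a rational
map
$$\Hilb^4(X)\dashrightarrow Z.$$

3. Both varieties are irreducible of dimension $8$, so it suffices to recover the $P_i$
from $L$, $\Lambda$ and $N$. Let $\kq$ be the quotient of $V\otimes\ko_S$ by the
radical of the tautological skew form. This is a bundle of rank $4$ with an
$\ko_S(1)$-valued symplectic form, and it depends only on $L$ and $\Lambda$. The
subbundle $U\otimes\im(A)$ of $V\otimes\ko_S$ is maximal isotropic. So it contains the
radical, and its image in $\kq$ is Lagrangian. This gives an exact sequence
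$$0\lra U^*\otimes N^{-1}(1)\lra\kq\lra U\otimes N\lra0.$$
From $-K_S\cdot C=3$ and $\chi(\ko_C)=1$ we get $C^2=1$. As $N=-2K_S-C$, it follows
that $N\cdot N=1$ and $K_S\cdot N=-3$. So $(2N+K_S)\cdot N=-1$. Since $N$ is globally
generated, $2N+K_S$ is not effective, that is, $\Hom(N^{-1}(1),N)=0$. We conclude that
$\Hom(\kq,N)=U^*$. The natural map
$$V\lra\Hom(\kq,N)^*\otimes H^0(N)$$
is therefore the decomposition $V=U\otimes E$ that we started from. By \eqref{eq:four}
it determines the set $\{P_1,\ldots,P_4\}$.
\end{proof}

\subsection{The fundamental group and the Euler number}

\begin{proof}[End of the proof of Theorem \ref{thm:B}]
By part (3) of the theorem,
$$\pi_1(M)=\pi_1(Z),\qquad h^{2,0}(M)=h^{2,0}(Z),\qquad e(M)=3\big(e(Z)+3e(Y)\big).$$
The manifolds $M$ and $Y$ vary in smooth projective families over the connected base
$\IB$. Hence $\pi_1(Z)$, $h^{2,0}(Z)$ and $e(Z)$ do not depend on $Y$, and we may
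assume that $Y$ is as in Proposition \ref{prop:Pfaffian}.

The manifold $\Hilb^4(X)$ is symplectic and simply connected, with $h^{2,0}=1$
\cite[Th.~3]{Beauville}. The fundamental group and $h^{2,0}$ are birational invariants
of projective manifolds. So $\pi_1(Z)=1$ and $H^0(Z,\Omega_Z^2)=\IC\omega$. A
hyperk\"ahler metric then exists by Yau's theorem, see \cite{Beauville}.

By Batyrev's theorem \cite{Batyrev}, birational projective manifolds with trivial
canonical bundles have the same Betti numbers. Thus $e(Z)=e(\Hilb^4(X))$, and
G\"ottsche's formula \cite{Goettsche}
$$\sum_{n\geq0}e(\Hilb^n(X))\,t^n=\prod_{m\geq1}(1-t^m)^{-24}
=1+24t+324t^2+3200t^3+25650t^4+\cdots$$
gives $e(Z)=25650$.
\end{proof}

\end{document}
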